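\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\EE{\mathbb{E}}\def\PP{\mathbb{P}}\def\QQ{\mathbb{Q}}\def\RR{\mathbb{R}}\def\MM{\mathbb{M}}
\def\cE{\mathcal{E}}\def\cL{\mathcal{L}}\def\fS{\mathfrak{S}}\def\fs{\mathfrak{s}}
\def\dint{\textup{d}}\def\one{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\st}{st}

\begin{document}
\title{The number of neighbours of the typical STIT cell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The joint law of the typical cell of a STIT tessellation, the birth times of its facets and the traces of its neighbours is determined in every dimension. It is used to study the number of neighbours. In the plane the distribution of this number is computed. It decays at rate $2/3$ for every directional distribution, and an asymptotic equivalent is found for smooth positive directional densities. For these, cells with many neighbours are needles. In dimensions $d\ge3$ the tail is stretched exponential, its rate solves an isoperimetric problem, and in the isotropic case cells with many neighbours are round.
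\end{abstract}

\section{Introduction}

The number of neighbours of a cell is among the first statistics recorded for foams, tissues and crack patterns, but few stochastic models allow its distribution to be analysed. For planar Poisson--Voronoi and Poisson line tessellations there are integral formulas \cite{Calka}, and cells with many neighbours are superexponentially rare and nearly circular \cite{Hilhorst,HC}. For Poisson hyperplane tessellations in any dimension, the order of the tail was found in \cite{BCR}. These models are face-to-face, so that a cell has as many neighbours as facets. This fails for the STIT tessellations of Nagel and Wei\ss{} \cite{NW05}, which arise from repeated cell division and serve as a reference model for cracks. Here the two sides of a facet are subdivided independently.

The typical STIT cell has the same law as the typical cell of a Poisson hyperplane tessellation \cite{NW03,ST13}. What distinguishes the models is the way the cells are arranged, and the basic measure of this is the number $N$ of neighbours of the typical cell. Its mean is $6$ in the plane and $14$ in space, see \cite{NW08,RT,TW}. Distributional results on the combinatorial structure have concerned segments: first in the plane \cite{Cowan,MNW11}, then in space \cite{TWN}, and then in all dimensions in the work of Nagel, Nguyen, Th\"ale and Wei\ss{} \cite{NNTW}, which is our starting point. To our knowledge, neither the distribution of $N$ nor its tail has been determined. The purpose of this paper is to do so, and to find out what a cell with many neighbours looks like. The latter question is a version of Kendall's problem \cite{HRS,HS} in which the condition concerns the surroundings of the cell.

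The answer depends on the dimension. For the isotropic planar STIT tessellation we prove that
\[
\PP(N=n)\sim\frac{27}{2}\Big(\frac23\Big)^n\,\frac{\exp\big(\pi\sqrt{6\log n}\big)}{n^3\log n}\,,
\]
and that a cell with $n$ neighbours has only about $\pi\sqrt{(3/2)\log n}$ corners and collapses to a segment after rescaling. In three dimensions, $\log\PP(N\ge n)\sim-(4/\pi)\sqrt n$ and the limit shape is a ball. Our tools are a Markov property at the typical cell, an analysis of the Poisson polygon in coordinates attached to its two longest sides, and an exponential moment bound for the number of STIT cells in a large window.

\medskip
Section \ref{sec:prelim} introduces the model. The results are stated and discussed in Section \ref{sec:results}, and Section \ref{sec:proofs} is devoted to their proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $d\ge2$. For a non-empty compact convex set $K\subset\RR^d$ we denote by $V_j(K)$ the intrinsic volumes, by $h_K$ the support function, by $\st(K)$ the Steiner point, and by $\diam K$ and $\wid K$ the diameter and the minimal width. Convergence of such sets refers to the Hausdorff distance. The unit ball in $\RR^j$ has volume $\kappa_j$, and a polytope $P$ has $f(P)$ facets. The letters $c$ and $C$ stand for positive constants that may change from line to line. We refer to \cite{Schneider,SW} for background.

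\subsection{The hyperplane measure $\Lambda$}

Let $\QQ$ be an even probability measure on the unit sphere that is not concentrated on a great subsphere. Let $\Lambda$ be the image of $\QQ(\dint u)\,\dint x$, $x\in\RR$, under the map $(u,x)\mapsto H(u,x)=\{y:\langle y,u\rangle=x\}$. The model is \emph{isotropic} if $\QQ$ is uniform. The set of hyperplanes meeting $K$ is denoted by $[K]$, and $h^\pm$ are the closed half-spaces bounded by $h$. Put $\Phi_0(K)=1$ and
\[
\Phi_j(K)=\frac1{j!}\,\Lambda^{\otimes j}\big(\{(h_1,\dots,h_j):K\cap h_1\cap\dots\cap h_j\ne\emptyset\}\big),\qquad \Phi=\Phi_1 .
\]
Each $\Phi_j$ is a mixture of $j$-dimensional projection volumes. Hence it is a continuous, monotone, translation invariant valuation, homogeneous of degree $j$, and
\begin{equation}\label{eq:Phi}
\Phi_j(K)\le V_j(K),\qquad c\diam K\le\Phi(K)\le\diam K .
\end{equation}
Almost every line that meets a $d$-polytope $P$ meets exactly two of its facets $F$, so that
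\begin{equation}\label{eq:facets}
\sum_F\Phi_{d-1}(F)=2\Phi_{d-1}(P).
\end{equation}
The \emph{shape} of $K$ is $\fs(K)=(K-\st(K))/\Phi(K)$. The space $\fS$ of all shapes, including the lower-dimensional ones, is compact.

\subsection{The STIT tessellation process}

Let $W$ be a polytope of any positive dimension. The local STIT process $(Y_t\wedge W)_{t\ge0}$ starts with the single cell $W$. Independently of the other cells, a cell $z$ is split at rate $\Phi(z)$ by a hyperplane with law $\Lambda(\,\cdot\cap[z])/\Phi(z)$. We write $\xi_t(W)$ for the number of cells at time $t$.

If $W'\subset W$, the trace of this process on $W'$ is the local process in $W'$. This includes the case that $W'$ lies in the boundary of $W$, because a piece $z\cap W'$ is always split according to the restriction of $\Lambda$ to $[z\cap W']$. For a segment $W$, the variable $\xi_t(W)-1$ is Poisson with mean $t\Phi(W)$. The local processes are the restrictions of a process $(Y_t)_{t>0}$ of stationary tessellations of $\RR^d$, and $tY_t$ has the same law as $Y_1$ \cite{NW05}. Each $Y_t$ is mixing \cite{LR}.

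\subsection{The typical cell and its neighbours}

Two cells are \emph{neighbours} if their intersection has dimension $d-1$. Let $F$ be a facet of a cell $z\in Y_t$. Its \emph{birth time} $\beta_F$ is the time of the split whose hyperplane contains $F$. The neighbours of $z$ induce a tessellation $T_F$ of $F$. By convexity, each neighbour contributes one piece to one facet. So $z$ has $N(z)=\sum_F\#T_F$ neighbours.

Let $\gamma_t$ be the intensity of the cells. The \emph{typical cell} $Z$, carrying the marks $(\beta_F,T_F)$, is defined by
\[
\EE\,\Psi(Z)=\frac1{\gamma_t}\,\EE\sum_{z\in Y_t}\one\{\st(z)\in[0,1]^d\}\,\Psi(z-\st(z))
\]
for measurable $\Psi\ge0$. If $Z_0$ is the marked cell containing the origin and $\Psi$ is translation invariant, then
\begin{equation}\label{eq:zero}
\EE\,\Psi(Z_0)=\gamma_t\,\EE[V_d(Z)\Psi(Z)].
\end{equation}
We write $N=N(Z)$. By scaling, its law does not depend on $t$.

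\section{Results}\label{sec:results}

\subsection{A Markov property at the typical cell}

\begin{theorem}\label{thm:palm}
Let $d\ge2$ and $t>0$. Given the polytope $Z$, the pairs $(\beta_F,T_F)$, with $F$ ranging over the facets of $Z$, are independent. Each $\beta_F$ is uniform on $(0,t)$, and given $\beta_F=s$ the tessellation $T_F$ has the law of $Y_{t-s}\wedge F$.
\end{theorem}

This is the counterpart for cells of the description of maximal polytopes in \cite[Proposition 3.2 and Theorem 3.8]{NNTW}. Like that description, it rests on the global construction of Mecke, Nagel and Wei\ss{} \cite{MNW08a,MNW08b}, from which it follows quickly. From now on we take $t=1$ and write $\gamma=\gamma_1$.

\subsection{The distribution of the number of neighbours in the plane}

Let $d=2$. For a side $F$ of $Z$ put $w_F=\Phi(F)/(2\Phi(Z))$. These weights sum to $1$ by \eqref{eq:facets}, and $B=\sum_Fw_F\beta_F$ is the weighted mean birth time.

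Some more notation is needed for a fully explicit formula. Suppose that $\QQ$ has density $g(\theta)/2$, where $\theta\in[0,2\pi)$ is the direction of the line and $g$ is $\pi$-periodic. Put
\[
a(\theta)=\frac14\int_0^{2\pi}|\sin(\theta-\theta')|\,g(\theta')\,\dint\theta',\qquad\text{so that}\qquad \gamma=\frac12\int_0^{2\pi}a\,g\,\dint\theta .
\]
In the isotropic case $a=g=\gamma=1/\pi$. A vector $y$ with direction $\theta$ is given the norm $\|y\|=a(\theta)|y|=\Phi([0,y])/2$. Vectors $y_1,\dots,y_k$ with sum zero and distinct directions $\theta_i$ are the anticlockwise side vectors of a convex polygon $P(y)$, unique up to translation. Let $S(y)$ be the product of the sines of its exterior angles.

\begin{theorem}\label{thm:exact}
Let $d=2$ and let $\QQ$ be arbitrary. For $n\ge3$,
\begin{equation}\label{eq:exact}
\PP(N=n)=\sum_{k=3}^n\binom{n-3}{k-3}\,\EE\Big[\one\{f(Z)=k\}\,\frac{(2-2B)^{n-k}}{(3-2B)^{n-2}}\Big].
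\end{equation}
Moreover,
\[
\Var N=4\Var f(Z)+\frac{14}3\qquad\text{and}\qquad\lim_{n\to\infty}\PP(N=n)^{1/n}=\frac23 .
\]
If $\QQ$ has a density then, with $y_k=-(y_1+\dots+y_{k-1})$,
\begin{multline}\label{eq:explicit}
\PP(N=n)=\sum_{k=3}^n\frac1{\gamma\,k!\,(n-k)!}\int_{(\RR^2)^{k-1}}\int_{[0,1]^k}\Big(2\sum_iu_i\|y_i\|\Big)^{n-k}e^{-\sum_i(1+2u_i)\|y_i\|}\\
\times S(y)\prod_{i=1}^k\frac{g(\theta_i)}{|y_i|}\;\dint u\,\dint y_1\dots\dint y_{k-1}.
\end{multline}
\end{theorem}

In the isotropic case $\Var f(Z)=\pi^2/2-4$ \cite{Miles}, so $\Var N=2\pi^2-34/3\approx8.41$. If only two directions occur, as in the planar Mondrian process, there is a closed form.

\begin{corollary}\label{cor:two}
If $d=2$ and $\Lambda$ is concentrated on lines with two directions, then
\[
\EE s^N=s^4\Big(\frac{(3-2s)\log(3-2s)-2(2-s)\log(2-s)}{(1-s)^2}\Big)^2,\qquad \PP(N=n)\sim\frac{486\log2}{n^2}\Big(\frac23\Big)^n .
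\]
\end{corollary}

\subsection{Planar cells with many neighbours}

In this subsection $d=2$ and $g$ is positive and of class $C^2$. Define
\[
\cL=\int_0^{2\pi}\sqrt{g/a}\;\dint\theta\qquad\text{and}\qquad\omega_n=\cL\sqrt{\tfrac32\log n}\,.
\]
Since $a''+a=g$, the number $\cL$ is the centro-affine length of the zonoid associated with $\Lambda$. In the isotropic case $\cL=2\pi$.

\begin{theorem}\label{thm:sharp}
As $n\to\infty$,
\[
\PP(N=n)\sim\frac{27}2\Big(\frac23\Big)^n\frac{e^{\omega_n}}{n^3\log n}\,.
\]
\end{theorem}

Thus the directional distribution enters only through $\cL$. Even the constant $27/2$ is universal. Corollary \ref{cor:two} shows that the power $n^{-3}$ can change if $\QQ$ has atoms.

\begin{theorem}\label{thm:needle}
Conditionally on $N=n$, the following hold in distribution as $n\to\infty$.
\begin{itemize}
\item[(a)] $Z/n$ converges to a centred segment of length $1/(6a(\Theta))$, whose direction $\Theta$ has density $ag/(2\gamma)$ on $[0,2\pi)$.
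\item[(b)] $\dfrac{\omega_n}{2\log n}\,\log\dfrac{\diam Z}{\wid Z}$ converges to a standard exponential variable.
\item[(c)] $(2f(Z)-\omega_n)/\sqrt{\omega_n}$ converges to a standard normal variable.
\end{itemize}
\end{theorem}

This is opposite to the behaviour of many-sided Poisson polygons \cite{HC}. A STIT cell acquires many neighbours by lying between two long, old and nearly parallel cracks. The factor $e^{\omega_n}$ accounts for the ways in which the two ends can be closed by short sides of all scales. By (a) and (b) the area is still $n^{2-o(1)}$, so the mean area is not linear in $n$, as the empirical law of Lewis would have it.

\subsection{Cells with many neighbours in higher dimensions}

For $d\ge3$ put
\[
I=\max_{K\in\fS}2\Phi_{d-1}(K),
\]
and let $\fS^*$ be the set of maximisers. These are the shapes $K$ for which $d-1$ independent $\Lambda$-hyperplanes, each conditioned to meet $K$, are most likely to have a common point in $K$.

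\begin{theorem}\label{thm:high}
Let $d\ge3$, let $\QQ$ be arbitrary and put $x_n=(n/I)^{1/(d-1)}$.
\begin{itemize}
\item[(a)] $\log\PP(N\ge n)\sim-x_n$ as $n\to\infty$.
\item[(b)] For every $\varepsilon>0$ there is $c>0$ such that, for large $n$,
\[
\PP\big(\operatorname{dist}(Z/x_n,\fS^*)\ge\varepsilon\;\big|\;N\ge n\big)\le e^{-cx_n}.
\]
\item[(c)] In the isotropic case $\fS^*$ consists of the centred ball of radius $1/2$, and
\[
I=d\kappa_d\,\kappa_{d-1}\Big(\frac{\kappa_{d-1}}{2d\kappa_d}\Big)^{d-1}.
\]
In particular, $I=\pi^2/16$ for $d=3$.
\end{itemize}
\end{theorem}

The variational problem is of the type met in \cite{HS}, where the size of the cell is prescribed. The new difficulty is that a cell could also gain neighbours through an unusually fine subdivision of its surroundings. In the plane this effect is of leading order and contributes to the rate $2/3$. We show that it is negligible for $d\ge3$. In these dimensions we obtain only logarithmic asymptotics, and we do not know for which anisotropic $\QQ$ the maximiser is unique.

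\subsection{The largest number of neighbours in a window}

Extremes of the inradius of planar STIT cells were studied in \cite{CN}. For the number of neighbours we obtain the following law of large numbers.

\begin{corollary}\label{cor:max}
Let $\QQ$ be arbitrary and $N_R=\max\{N(z):z\in Y_1,\ \st(z)\in[0,R]^d\}$. In probability, as $R\to\infty$,
\[
\frac{N_R}{\log R}\to\frac2{\log(3/2)}\quad(d=2),\qquad\qquad\frac{N_R}{(\log R)^{d-1}}\to d^{d-1}I\quad(d\ge3).
\]
\end{corollary}

\section{Proofs}\label{sec:proofs}

\subsection{Essential ingredients}

\paragraph{The Poisson cell.}
The polytope $Z$ is distributed as the typical cell of the Poisson hyperplane tessellation with intensity measure $\Lambda$. We use two facts from \cite[Theorem 1.1 and Section 2]{BCR}, valid for every $\QQ$. The first is the Complementary Theorem, which goes back to Miles.
\begin{itemize}
\item[(P1)] Given $f(Z)=k$, the variable $\Phi(Z)$ is gamma distributed with shape parameter $k-d$ and rate $1$, and it is independent of $\fs(Z)$.
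\item[(P2)] $\PP(f(Z)=k)\le C^kk^{-2k/(d-1)}$.
\end{itemize}
Together they give, for all $A>0$ and $s<1$,
\begin{equation}\label{eq:expmom}
\EE\big[A^{f(Z)}e^{s\Phi(Z)}\big]<\infty,\qquad\text{and hence}\qquad\PP(\Phi(Z)>x)\le e^{-x+o(x)} .
\end{equation}

\paragraph{The mean number of cells.}
Put $W_s(z)=\sum_{j=0}^ds^j\Phi_j(z)$. The valuation property and Fubini's theorem give, for $h\in[z]$,
\begin{equation}\label{eq:W}
W_s(z\cap h^+)+W_s(z\cap h^-)-W_s(z)=W_s(z\cap h),\qquad\partial_sW_s(z)=\int_{[z]}W_s(z\cap h)\,\Lambda(\dint h).
\end{equation}
The number of cells in a polytope $F$ is dominated by a Yule process. So $r\mapsto\sum_{z\in Y_r\wedge F}W_{s-r}(z)$ is a martingale on $[0,s]$, and
\begin{equation}\label{eq:mean}
\EE\,\xi_s(F)=W_s(F).
\end{equation}
Martingales of this kind were introduced by Schreiber and Th\"ale \cite{ST11,ST13}.

\paragraph{The global construction.}
Let $\Pi$ be a Poisson process of pairs $(h,s)$ with intensity measure $\Lambda(\dint h)\,\dint s$, $s>0$. By \cite{MNW08a,MNW08b}, see also \cite[Section 4.2]{NNTW}, the process $(Y_t)$ can be realised as follows. The cell containing the origin at time $t$ is the zero cell of $\Pi_t=\{h:(h,s)\in\Pi,\ s\le t\}$. Given $\Pi$, each piece that is cut off from this cell starts an independent local STIT process at the moment it is cut off.

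\subsection{Proof of Theorem \ref{thm:palm}}

Consider first $Z_0$ in the global construction. It is a function of $\Pi_t$, and given $\Pi_t$ the times attached to the hyperplanes are independent and uniform on $(0,t)$. Different facets lie in different hyperplanes. Hence, given $Z_0$, the $\beta_F$ are independent and uniform.

Let the facet $F$ lie in $h$, where $(h,s)\in\Pi$. Just before time $s$, the relative interior of $F$ lies in the interior of the zero cell. At time $s$ the hyperplane $h$ cuts off a piece $C_F$ that has $F$ in its boundary, and all neighbours of $Z_0$ across $F$ descend from $C_F$. So $T_F$ is the trace on $F$ of the local process in $C_F$ after time $t-s$. Given $\Pi$, it therefore has the law of $Y_{t-s}\wedge F$. The pieces $C_F$ are distinct, so the $T_F$ are independent given $\Pi$.

This proves the assertion for $Z_0$. The conditional law of the marks commutes with translations, and the weight $V_d$ in \eqref{eq:zero} depends on the polytope only. Thus the assertion also holds for $Z$.\hfill$\Box$

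\subsection{Proof of Theorem \ref{thm:exact} and Corollary \ref{cor:two}}

By Theorem \ref{thm:palm}, given $Z$ and the birth times,
\begin{equation}\label{eq:poisson}
N-f(Z)\ \text{ is Poisson with mean }\ M=\sum_F(1-\beta_F)\Phi(F)=(2-2B)\Phi(Z).
\end{equation}
By (P1), given $f(Z)=k$, the variable $\Phi(Z)$ is gamma distributed with shape parameter $k-2$ and independent of $\fs(Z)$ and $B$. Integrating it out yields \eqref{eq:exact}, which is therefore also valid jointly with any event concerning $\fs(Z)$ and the birth times.

Next, $\EE f(Z)=4$, $\EE\Phi(Z)=2$ and $\EE[M\mid Z]=\Phi(Z)$. Every edge of a Poisson line tessellation bounds two cells, and the $\Phi$-value of the typical edge is standard exponential. Hence $\EE\sum_F\Phi(F)^2=8$ and $\EE\Var(M\mid Z)=8/12$. By (P1), $\Var(f(Z)+\Phi(Z))=4\Var f(Z)+2$. So
\[
\Var N=\EE M+\EE\Var(M\mid Z)+\Var(f(Z)+\Phi(Z))=4\Var f(Z)+\tfrac{14}3 .
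\]

For $1<s<3/2$ we have $\EE s^N\le\EE[s^{f(Z)}e^{2(s-1)\Phi(Z)}]<\infty$ by \eqref{eq:expmom}. This gives the upper bound for the rate. For the lower bound, fix $k$ and a set $\cE$ of shapes with area bounded away from zero such that $\PP(f(Z)=k,\fs(Z)\in\cE)>0$. Require in addition that $\Phi(Z)\in[n/3,n/3+1]$ and that all $\beta_F\le1/n$. This has probability at least $cn^{-k}e^{-n/3}$ and forces $M=2n/3+O(1)$. By Stirling's formula, $N=n$ then has conditional probability at least $n^{-C}e^{-2n/3}(2e/3)^n$. The product is at least $n^{-C}(2/3)^n$.

Formula \eqref{eq:explicit} follows from \eqref{eq:poisson} and the next lemma, a form of the classical density of the Poisson polygon \cite{Calka,Miles}. Define a measure $\MM_k$ on $k$-gons modulo translations by
\[
\int\Psi\,\dint\MM_k=\frac1{k!}\int\Psi(P(y))\,S(y)\prod_{i=1}^k\frac{g(\theta_i)}{|y_i|}\,\dint y_1\dots\dint y_{k-1}.
\]
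The measure $\dint y_1\dots\dint y_{k-1}$ on $\{\sum_iy_i=0\}$ is symmetric in all $k$ vectors, and $\Phi(P(y))=\sum_i\|y_i\|$.

\begin{lemma}\label{lem:polygon}
If $\QQ$ has a density, the law of $Z$ on $\{f(Z)=k\}$ is $\gamma^{-1}e^{-\Phi}\,\MM_k$.
\end{lemma}

\begin{proof}
By the Mecke formula, the $k$-sided cells of the Poisson line tessellation have intensity measure $(k!)^{-1}e^{-\Phi}\prod_ig(\theta_i)\,\dint\theta_i\,\dint p_i$, where the $p_i\in\RR$ are the support numbers of the sides. Label the sides cyclically, call their lengths $l_i$, and let $v$ be the vertex between sides $k$ and $1$. For fixed directions, $\dint p_k\,\dint p_1=\sin(\theta_1-\theta_k)\,\dint v$ and, successively, $\dint p_{i+1}=\sin(\theta_{i+1}-\theta_i)\,\dint l_i$ for $i\le k-2$. Therefore
\[
\prod_{i\le k}\dint\theta_i\,\dint p_i=\frac{S(y)}{\sin(\theta_k-\theta_{k-1})}\,\dint v\prod_{i\le k-2}\dint l_i\prod_{i\le k}\dint\theta_i .
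\]
Now $\dint l_i\,\dint\theta_i=\dint y_i/|y_i|$ for $i\le k-2$. For fixed $y_{k-1}+y_k$ we also have $\dint y_{k-1}=l_{k-1}l_k\,\dint\theta_{k-1}\dint\theta_k/\sin(\theta_k-\theta_{k-1})$. Removing $\dint v$ and dividing by $\gamma$ gives the claim.
\end{proof}

If there are only two directions, $Z$ is a parallelogram, and the $\Phi$-values of two adjacent sides are independent and standard exponential. By \eqref{eq:poisson},
\[
\EE s^N=s^4\Big(\int_0^1\!\!\int_0^1\frac{\dint u\,\dint v}{1+(1-s)(u+v)}\Big)^2 ,
\]
which is the stated function. The expression in brackets has its dominant singularity at $s=3/2$, where it has the value $4\log2$ and the leading singular term $12(1-2s/3)\log(1-2s/3)$. Singularity analysis \cite[Chapter VI]{FS} gives the constant $(3/2)^4\cdot2\cdot4\log2\cdot12=486\log2$.\hfill$\Box$

\subsection{Proof of Theorems \ref{thm:sharp} and \ref{thm:needle}}

Throughout this proof,
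\[
\lambda=\tfrac32,\quad r=\tfrac n3,\quad\phi(x)=\frac{1-e^{-x}}x,\quad L=\int_0^r\phi\,\dint x=\log n+O(1),\quad\mu=\sqrt{\lambda L},\quad\varepsilon=e^{-L^{1/4}} .
\]
Note that $\cL\mu=\omega_n+o(1)$. We write $x_i=\|y_i\|$ and $w_i=x_i/\Phi$. The measure $\MM_k$ is homogeneous of degree $k-2$. So it factorises as $\rho^{k-3}\dint\rho\otimes\MM_k^\circ$, where $\rho=\Phi$ and $\MM_k^\circ$ is a measure on shapes. For a Borel set $\cE$ of shapes put
\[
T_k(\rho,\cE)=\lambda^k\int_\cE\prod_{i=1}^k\frac{1-e^{-\rho w_i}}{w_i}\,\dint\MM_k^\circ ,\qquad T_k(\rho)=T_k(\rho,\fS).
\]
This is non-decreasing in $\rho$.

\paragraph{Step 1: integrating out the birth times.}
By Lemma \ref{lem:polygon} and the joint version of \eqref{eq:exact},
\[
\PP(N=n,f(Z)=k,\fs(Z)\in\cE)=\frac9\gamma\Big(\frac23\Big)^n\frac{(n-3)!}{2^k(n-k)!}\int_\cE\EE\,q(B)\,\dint\MM_k^\circ .
\]
Here $q(B)=(1-B)^{n-k}(1-2B/3)^{2-n}$, and the expectation refers to the uniform birth times. We use the inequalities $(1-B)/(1-2B/3)\le e^{-B/3}$ and $(1-2B/3)^{-1}\le3^B$ on $[0,1]$, and $\log(1-B)\ge-B-B^2$ on $[0,1/2]$. They give
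\[
q(B)\le e^{-(r-2k)B}\quad\text{for all }B,\qquad q(B)\ge e^{-(r+\sqrt n+2)B}\quad\text{for }B\le n^{-1/2}.
\]
Furthermore $\EE e^{-\rho B}=\prod_i\phi(\rho w_i)$, and $1\le\phi(\rho'x)/\phi(\rho x)\le\rho/\rho'$ for $\rho'\le\rho$. In particular, for $k\le\log n$,
\begin{equation}\label{eq:Bsmall}
\EE\big[e^{-(r-2k)B}\one\{B>n^{-1/2}\}\big]\le e^{-(r/2-2k)/\sqrt n}\,2^k\,\EE e^{-rB}=o(1)\,\EE e^{-rB}.
\end{equation}
It follows that $\EE q(B)=(1+o(1))\prod_i\phi(rw_i)$, uniformly in $k\le\log n$ and in the shape. Put $\pi_n=(9/\gamma)(2/3)^nn^{-3}$. Since $2^{-k}n^kr^{-k}=\lambda^k$, we obtain
\begin{equation}\label{eq:reduce}
\PP(N=n,f(Z)=k,\fs(Z)\in\cE)=(1+o(1))\,\pi_n\,T_k(r,\cE),
\end{equation}
uniformly in $k\le\log n$ and $\cE$. For $k\le n/12$ the same upper bounds give
\begin{equation}\label{eq:reduce2}
\PP(N=n,f(Z)=k)\le\pi_n\,2^k\,T_k(r).
\end{equation}
The event $f(Z)>n/12$ has probability $o(\pi_n)$ by (P2).

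\paragraph{Step 2: coordinates.}
Put $\sigma=\sqrt{g/a}$ and $b=a^2\sigma$. We replace the direction $\theta$ by $\vartheta=\int_0^\theta\sigma$, which runs through a circle of length $\cL$. Opposite directions differ by $\cL/2$.

Call the two sides of largest norm \emph{long} and the other $j=k-2$ sides \emph{short}. Label the long sides $0$ and $*$, in either order. Label the short ones $1,\dots,j$ so that $\vartheta_0<\vartheta_1<\dots<\vartheta_j<\vartheta_0+\cL$. The vector $y_*$ is determined by the others. For each of the other sides $g\,\dint y/|y|=\sigma\,\dint x\,\dint\vartheta$, while $g(\theta_*)/|y_*|=\sigma(\theta_*)b(\theta_*)/x_*$. Hence
\begin{equation}\label{eq:coord}
\int\Psi\,\dint\MM_k=\frac12\int\Psi\,\widetilde S\,\frac{b(\theta_*)}{x_*}\,\one\Big\{\max_{1\le i\le j}x_i\le\min(x_0,x_*)\Big\}\prod_{i=0}^j\dint x_i\,\dint\vartheta_i ,
\end{equation}
where $\widetilde S$ is the product of $S$ and the $k$ values of $\sigma$ at the directions of the sides.

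Let $G$ be the product of the $j+1$ gaps between $\vartheta_0,\dots,\vartheta_j$ on the circle, and let $\Delta$ be the largest gap. Inserting a point $\vartheta$ that splits a gap into parts $\Delta'$ and $\Delta''$ multiplies $G$ by $\chi(\vartheta)=\Delta'\Delta''/(\Delta'+\Delta'')$. The function $\chi$ is $1$-Lipschitz and at most $\Delta$.

Since $\sigma$ is positive and $C^2$, two consecutive directions $\theta<\theta'$ with $\vartheta$-distance $\delta$ satisfy
\[
\sin(\theta'-\theta)\sqrt{\sigma(\theta)\sigma(\theta')}=\delta\,(1+O(\delta^2)).
\]
The product of the left-hand sides over all corners is $\widetilde S$, and the sum of the $\delta^2$ is at most $\cL\Delta$. Thus
\begin{equation}\label{eq:S}
|\widetilde S-G\chi(\vartheta_*)|\le CG\Delta^2,\qquad\widetilde S\le CG\Delta .
\end{equation}

For fixed $\vartheta_0$ we have $\int G\,\dint\vartheta_1\dots\dint\vartheta_j=d_j:=\cL^{2j+1}/(2j+1)!$, so that
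\begin{equation}\label{eq:sum}
\sum_{j\ge0}\mu^{2j}d_j=\frac{\sinh\cL\mu}\mu .
\end{equation}
Let $\mathbf E_j$ denote expectation when $(\vartheta_1,\dots,\vartheta_j)$ has density $G/d_j$ and, independently, $x_1,\dots,x_j$ are i.i.d.\ with density $\phi/L$ on $(0,r]$. The gaps divided by $\cL$ are then Dirichlet distributed with parameters $(2,\dots,2)$. Summing their fourth moments gives
\begin{equation}\label{eq:gap}
\mathbf E_j\Delta^4\le Cj^{-3}.
\end{equation}

\paragraph{Step 3: negligible shapes.}
Call a shape \emph{regular} if $\cL\mu/4\le j\le\cL\mu$ and $w_i\le\varepsilon$ for all short sides. We show that all other shapes contribute $o(e^{\cL\mu}/\mu^2)$ to $\sum_kT_k(r)$. By monotonicity,
\[
T_k(r,\cE)\le Cr^2\int_r^{2r}\rho^{-3}T_k(\rho,\cE)\,\dint\rho=Cr^2\lambda^k\int\one\{r\le\Phi\le2r,\ \fs\in\cE\}\prod_i\phi(x_i)\,\dint\MM_k ,
\]
where the product runs over all sides. We insert \eqref{eq:coord}. By the triangle inequality, every side has norm at most $\Phi/2\le r$. With $H=\Phi/\min(x_0,x_*)$ we have $\phi(x_0)\phi(x_*)/x_*\le(H/r)^3$, and the integration over $x_0$ contributes at most a factor $r$. Suppose that, on the domain of integration, $H\le\overline H$ for a function $\overline H\ge0$ of $x_1,\dots,x_j$. Then \eqref{eq:S} yields
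\begin{equation}\label{eq:upper}
T_k(r,\cE)\le C\mu^{2j}d_j\;\mathbf E_j\big[\overline H^{\,3}\big]\;\mathbf E_j\Delta .
\end{equation}

The sides other than the longest have total norm at least $\Phi/2$. So $\overline H=2k$ is always admissible, and $T_k(r)\le Ck^3\mu^{2j}d_j$. The numbers $e^{-\cL\mu}\mu^{2j+1}d_j$ are Poisson probabilities with mean $\cL\mu$, evaluated at $2j+1$. Hence the terms with $j\notin[\cL\mu/4,\cL\mu]$ sum to $O(e^{(\cL-c)\mu})$. Since $\mu^2=O(\log n)$, we also get $\sum_{k>\log n}2^kT_k(r)\to0$. This disposes of the range $\log n<k\le n/12$ in \eqref{eq:reduce2}.

Now let $j\in[\cL\mu/4,\cL\mu]$, and let $\cE$ be the set of shapes that are not regular. On the domain of integration the number $K=\#\{1\le i\le j:x_i>\varepsilon r\}$ is at least $1$, and
\[
\Phi/2\le(K+1)\min(x_0,x_*)+j\varepsilon r .
\]
As $j\varepsilon\le1/4$ for large $n$, we may take $\overline H=4(K+1)\one\{K\ge1\}$. Under $\mathbf E_j$ the variable $K$ is binomial with mean at most $j\log(1/\varepsilon)/L=O(L^{-1/4})$. Therefore $\mathbf E_j\overline H^{\,3}=O(L^{-1/4})$. By \eqref{eq:gap}, $\mathbf E_j\Delta=O(L^{1/8}/\mu)$. Summing \eqref{eq:upper} with the help of \eqref{eq:sum} gives $O(L^{-1/8}e^{\cL\mu}/\mu^2)$, as required.

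\paragraph{Step 4: regular shapes.}
Fix $\vartheta_0$ and short sides with $w_i\le\varepsilon$. Then $\Phi$ is a non-decreasing function of $x_0$. Where $\Phi=1$ we have
\[
w_0,\,w_*=\tfrac12+O(j\varepsilon),\qquad\vartheta_*=\vartheta_0+\tfrac\cL2+O(j\varepsilon),\qquad\partial\Phi/\partial x_0=2+O(j\varepsilon).
\]
For large $n$ there is thus exactly one such $x_0$, and the indicator in \eqref{eq:coord} equals $1$. We change variables from $(x_0,\dots,x_j)$ to $(\Phi,w_1,\dots,w_j)$. Let $\psi(\dint w)=(1-e^{-rw})\,\dint w/w$ on $(0,\varepsilon]$. The long sides contribute the factor $\frac12(w_0w_*^2\,\partial\Phi/\partial x_0)^{-1}(1+o(1))=2+o(1)$. Hence, uniformly over sets $\cE$ of regular shapes,
\[
T_k(r,\cE)=(2+o(1))\,\lambda^{j+2}\int\one_\cE\,\widetilde S\;b(\theta_0)\,\dint\vartheta_0\prod_{i=1}^j\psi(\dint w_i)\,\dint\vartheta_i .
\]
By \eqref{eq:S} and the Lipschitz property of $\chi$,
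\[
|\widetilde S-G\chi(\vartheta_0+\cL/2)|\le CG(\Delta^2+j\varepsilon).
\]
By \eqref{eq:gap}, $\mathbf E_j(\Delta^2+j\varepsilon)=o(1/\mu)$ in the regular range of $j$. In view of \eqref{eq:sum}, replacing $\widetilde S$ by $G\chi(\vartheta_0+\cL/2)$ therefore causes a total error $o(e^{\cL\mu}/\mu^2)$. After this replacement we may also drop the restriction on $j$, by the Poisson estimate of Step 3. We arrive at the measure
\begin{equation}\label{eq:ref}
2\lambda^2\,b(\theta_0)\,\dint\vartheta_0\,\sum_{j\ge0}\lambda^j\,G\chi(\vartheta_0+\cL/2)\prod_{i=1}^j\psi(\dint w_i)\,\dint\vartheta_i .
\end{equation}

The mass of $\psi$ is $L'=L-L^{1/4}+o(1)$, so $\mu':=\sqrt{\lambda L'}=\mu+o(1)$. Moreover, $\int b\,\dint\vartheta=\int ag\,\dint\theta=2\gamma$. Finally, $G\chi(\vartheta_0+\cL/2)$ is the product of the gaps in two half-circles of length $\cL/2$. Applying \eqref{eq:sum} to each half, we find that \eqref{eq:ref} has total mass
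\[
4\gamma\lambda^2\Big(\frac{\sinh(\cL\mu'/2)}{\mu'}\Big)^2\sim\frac{\gamma\lambda^2e^{\cL\mu}}{\mu^2}\sim\frac{\gamma\lambda\,e^{\omega_n}}{\log n}\,.
\]
Multiplying by $\pi_n$ and using \eqref{eq:reduce} proves Theorem \ref{thm:sharp}.

\paragraph{Step 5: the conditional law.}
All estimates were uniform in $\cE$. So, given $N=n$, the law of the coordinates of $\fs(Z)$ is within $o(1)$ in total variation of the normalised measure \eqref{eq:ref}. Under the latter, $\theta_0$ has density $ag/(2\gamma)$. The numbers $j_1,j_2$ of short sides in the two half-circles are independent, and $2j_1+1$ and $2j_2+1$ are Poisson with mean $\cL\mu'/2$, conditioned to be odd. Since $f(Z)=j_1+j_2+2$, this gives (c).

Given $N=n$, the shape and the birth times, \eqref{eq:poisson} and (P1) show that $\Phi(Z)$ is gamma distributed with shape parameter $n-2$ and rate $3-2B$. By \eqref{eq:Bsmall}, $B\to0$ in conditional probability. Thus $\Phi(Z)/n\to1/3$. Each long side carries half of this in the limit, which gives (a).

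Under \eqref{eq:ref} and given $j$, the $w_i$ are independent of the directions and i.i.d.\ with law $\psi/L'$. Let $w^+$ be the largest of them. For $x>0$ we have $\psi((e^{-x\sqrt L},\varepsilon])=(x+o(1))\sqrt L$, and $j/\sqrt L\to\cL\sqrt\lambda/2$ in probability. Hence
\[
\PP\big(w^+\le e^{-x\sqrt L}\,\big|\,N=n\big)\to\exp\big(-x\cL\sqrt\lambda/2\big).
\]
The width of $\fs(Z)$ orthogonal to side $0$ is at most $Cjw^+$. If the longest short side makes the angle $\alpha$ with side $0$, then every width is at least $cw^+|\sin\alpha|$. Within each half-circle the gaps are Dirichlet distributed with parameters $(2,\dots,2)$, so $|\sin\alpha|\ge j^{-2}$ with probability tending to $1$. Consequently $\log(\diam Z/\wid Z)=-\log w^++O(\log\mu)$ with probability tending to $1$, and (b) follows.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:high}}

Put $m=d-1\ge2$. The next lemma shows that a window of diameter $a$ contains a positive fraction more cells than expected only with probability $e^{-a\cdot\omega(1)}$, where $\omega(1)\to\infty$. The idea is that such an excess needs many cuts across the whole window, whereas most cuts shorten the cells. We measure this shortening by the moment of inertia.

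\begin{lemma}\label{lem:mgf}
For $A>0$ and $\eta\in(0,1)$ there are $M$ and $a_0$ with the following property. If $a\ge a_0$, $\lambda=Aa^{1-m}$, $s\in[0,1]$, and $F\subset\RR^d$ is an $m$-polytope with $\diam F\le a$, then
\[
\log\EE\,e^{\lambda\xi_s(F)}\le\lambda W_{(1+\eta)s}(F)+M\,\frac{V_m(F)}{a^m}\,.
\]
\end{lemma}

\begin{proof}
For an $m$-polytope $z\subset F$ with centroid $\bar z$ and for $r\in[0,1]$ put
\[
J(z)=Ma^{-m-2}\int_z|x-\bar z|^2\,\dint x,\qquad U_r(z)=\lambda W_{(1+\eta)r}(z)+J(z).
\]
Suppose $h$ splits $z$ into $z^+$ and $z^-$. By \eqref{eq:W}, $U_r(z^+)+U_r(z^-)-U_r(z)=X-D$, where
\[
X=\lambda W_{(1+\eta)r}(z\cap h),\qquad D=Ma^{-m-2}\,\frac{V_m(z^+)V_m(z^-)}{V_m(z)}\,|\bar z^+-\bar z^-|^2\ge0 .
\]
We claim that, for suitable $M$ and $a_0$,
\begin{equation}\label{eq:super}
\int_{[z]}(e^{X-D}-1)\,\dint\Lambda\le(1+\eta)\int_{[z]}X\,\dint\Lambda=\partial_rU_r(z).
\end{equation}
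Then $r\mapsto\exp\sum_{z\in Y_r\wedge F}U_{s-r}(z)$ is a non-negative local supermartingale on $[0,s]$, hence a supermartingale. Its terminal value is at least $e^{\lambda\xi_s(F)}$, and $J(F)\le MV_m(F)/a^m$. So the lemma follows from \eqref{eq:super}.

Write $e^{X-D}-1=(e^X-1)e^{-D}-(1-e^{-D})$. Since $e^X-1\le(1+\eta)X$ for $X\le\eta$, it suffices to prove that
\begin{equation}\label{eq:lossgain}
\int_{\{X>\eta\}}e^{X-D}\,\dint\Lambda\le\int_{[z]}(1-e^{-D})\,\dint\Lambda .
\end{equation}
By \eqref{eq:Phi}, $X\le CA\,(a^{1-m}V_{m-1}(z\cap h)+a^{-1})$ for $a\ge1$. Thus there are constants $E\ge1$, $\delta>0$ and $a_0$, depending on $A$ and $\eta$, such that $e^X\le E$ and such that, for $a\ge a_0$, the inequality $X>\eta$ implies $V_{m-1}(z\cap h)\ge\delta a^{m-1}$.

We may assume that some $h$ has $X>\eta$. Because $m\ge2$, the diameter of $z$ is then at least a constant multiple of $a$. So $c_1a\le\Phi(z)\le a$ for some $c_1=c_1(\delta)\in(0,1]$. Put $v=V_m(z)/a^m$. The coarea formula gives $\int V_{m-1}(z\cap h)\,\Lambda(\dint h)\le V_m(z)$, whence
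\[
\Lambda(\{X>\eta\})\le va/\delta .
\]

Let $\tau=c_1/(24E)$. Call $h\in[z]$ \emph{central} if the width of $z$ orthogonal to $h$ is at least $\tau a$, and $h$ leaves at least the fraction $\tau$ of this width on either side. The other hyperplanes in $[z]$ have measure at most $\tau a+2\tau\Phi(z)\le3\tau a$.

Let $h$ be central. Each of $z^\pm$ contains a translate of $\tau z$, so $V_m(z^\pm)\ge\tau^mV_m(z)$. The distance of the centroid of an $m$-polytope from a supporting hyperplane is at least $1/(m+1)$ times the corresponding width. So $|\bar z^+-\bar z^-|\ge\tau^2a/(m+1)$. Consequently,
\[
D\ge y:=c_2Mv,\qquad\text{where }c_2=\tau^{2m+4}/(m+1)^2 .
\]
Hence the right-hand side of \eqref{eq:lossgain} is at least $\frac12c_1a(1-e^{-y})$, and the left-hand side is at most
\[
\min\big\{Eva/\delta,\ \tfrac18c_1a+Eae^{-y}\big\}.
\]
Choose $y_0\ge1$ with $Ee^{-y_0}\le c_1/8$. If $y\ge y_0$, the left-hand side is at most $c_1a/4$ and the right-hand side is at least $c_1a/4$. If $y<y_0$, concavity shows that the right-hand side is at least $c_1ay/(4y_0)$. This is at least $Eva/\delta$ if we take $M=4y_0E/(c_1c_2\delta)$. So \eqref{eq:lossgain} holds in both cases.
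\end{proof}

The surface area of a convex body of diameter at most $a$ is at most $Ca^m$. Therefore Theorem \ref{thm:palm}, Lemma \ref{lem:mgf}, \eqref{eq:Phi} and \eqref{eq:facets} imply that, on $\{\diam Z\le a\}$,
\begin{equation}\label{eq:Nmgf}
\log\EE\big[e^{\lambda N}\,\big|\,Z,(\beta_F)\big]\le\lambda\Big((1+\eta)^m\,2\Phi_m(Z)+Cf(Z)a^{m-1}\Big)+CM ,
\end{equation}
where $C$ does not depend on $A$ or $\eta$.

\paragraph{The upper bound.}
We claim that for every $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:superexp}
n^{-1/m}\log\PP\big(N\ge n,\ 2\Phi_m(Z)\le(1-\varepsilon)n\big)\to-\infty .
\end{equation}
Fix $R\ge1$ and put $a=Rn^{1/m}$. Choose $\eta$ so small that $(1+\eta)^m(1-\varepsilon)+C\eta R^m\le1-\varepsilon/2$. By \eqref{eq:Phi}, \eqref{eq:expmom} and (P2), the probability that $\diam Z>a$ or $f(Z)>\eta a$ is at most $\exp(-cRn^{1/m})$ for large $n$, with $c$ independent of $R$. Outside this event, and if $2\Phi_m(Z)\le(1-\varepsilon)n$, Markov's inequality and \eqref{eq:Nmgf} give
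\[
\PP(N\ge n\mid Z)\le\exp(-\lambda\varepsilon n/2+CM)=\exp\big(-\tfrac12A\varepsilon R^{1-m}n^{1/m}+CM\big).
\]
Taking $A=2R^m/\varepsilon$ and then letting $R\to\infty$ proves \eqref{eq:superexp}.

Since $2\Phi_m(Z)\le I\,\Phi(Z)^m$, it follows from \eqref{eq:superexp} and \eqref{eq:expmom} that $\log\PP(N\ge n)\le-(1+o(1))x_n$.

\paragraph{The lower bound.}
Let $K\in\fS^*$, and choose a finite $\delta$-dense subset of the support of $\QQ$. With positive probability no hyperplane of $\Pi_1$ meets $K$ while, for each point $v$ of this subset, $\Pi_1$ contains a hyperplane $H(u,x)$ with $|u-v|<\delta$ and $h_K(u)<x<h_K(u)+\delta$. Then $K\subset Z_0$. For small $\delta$, our assumption on $\QQ$ confines $Z_0$ to a fixed ball, so that $h_{Z_0}\le h_K+C\delta$ on the support of $\QQ$. Hence $\Phi(Z_0)\le1+C\delta$ and $2\Phi_m(Z_0)\ge I$.

Let $\varepsilon\in(0,1)$. By the above and \eqref{eq:zero}, there are $k$ and a set $\cE$ of shapes such that $\PP(f(Z)=k,\fs(Z)\in\cE)>0$ and such that, on $\cE$, the volume is bounded away from zero and $2\Phi_m\ge(1-\varepsilon)I$. Define $x$ by $(1-\varepsilon)^{m+2}Ix^m=n$. By (P1) and Theorem \ref{thm:palm}, the event
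\[
\{f(Z)=k,\ \fs(Z)\in\cE,\ x\le\Phi(Z)\le x+1,\ \beta_F\le\varepsilon\text{ for all }F\}
\]
has probability at least $ce^{-x}$, where constants may now depend on $\varepsilon$. On this event, \eqref{eq:mean} and \eqref{eq:facets} show that the conditional mean of $N$ is at least $(1-\varepsilon)^m\,2\Phi_m(Z)\ge n/(1-\varepsilon)$.

Apply \eqref{eq:Nmgf} with $A=1$, $\eta=1/2$ and $a=Cx$. It bounds the conditional expectation of $\exp(a^{1-m}N)$ by $e^{Ca}$, so the conditional second moment of $N$ is at most $Cn^2$. By the Paley--Zygmund inequality, the conditional probability of $N\ge n$ is bounded away from zero. Thus $\PP(N\ge n)\ge ce^{-x}$. Letting $\varepsilon\to0$ proves (a).

\paragraph{The shape.}
Fix $\delta>0$. By compactness, $2\Phi_m\le I'$ for some $I'\in(0,I)$ on the shapes at distance at least $\delta$ from $\fS^*$. By \eqref{eq:superexp} and \eqref{eq:expmom}, the probability that $N\ge n$ and $\fs(Z)$ is such a shape is at most $\exp(-(1+o(1))(n/I')^{1/m})$. The event $\{N\ge n,\ \Phi(Z)\le(1-\delta)x_n\}$ is covered by \eqref{eq:superexp}, and $\{\Phi(Z)\ge(1+\delta)x_n\}$ by \eqref{eq:expmom}. Dividing by $\PP(N\ge n)$ and using (a) gives (b).

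In the isotropic case $\Phi$ and $\Phi_m$ are multiples of $V_1$ and $V_m$. For $m\ge2$ the ratio $V_m/V_1^m$ is maximal precisely for balls \cite[Chapter 7]{Schneider}, and the ball with $\Phi=1$ has radius $1/2$. The associated zonoid is a ball of radius $\varrho=\kappa_{d-1}/(d\kappa_d)$, so that $\Phi_m(F)=\kappa_m\varrho^mV_m(F)$ for $m$-polytopes $F$ \cite[Section 4.6]{SW}. By \eqref{eq:facets} and continuity, $I=\kappa_m\varrho^m\cdot d\kappa_d2^{-m}$. This proves (c).\hfill$\Box$

\subsection{Proof of Corollary \ref{cor:max}}

Put $\ell(n)=n\log(3/2)$ if $d=2$ and $\ell(n)=x_n$ if $d\ge3$, so that $\log\PP(N\ge n)\sim-\ell(n)$. The upper bound for $N_R$ follows from $\PP(N_R\ge n)\le\gamma R^d\,\PP(N\ge n)$.

On the events used for the lower bounds in Theorems \ref{thm:exact} and \ref{thm:high}, we have $V_d(Z)\ge1$ and $\diam Z\le n^2$ for large $n$. So, by \eqref{eq:zero},
\[
p_n:=\PP\big(N(Z_0)\ge n,\ \diam Z_0\le n^2\big)\ge e^{-(1+o(1))\ell(n)} .
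\]
Let $\varepsilon\in(0,1)$, choose $n=n(R)$ with $\ell(n)\sim(1-\varepsilon)d\log R$, and put $s=n^{-3}$. By scaling and the ergodic theorem, with probability tending to $1$ at least $c(sR)^d$ cells of $Y_s$ lie in $[0,R]^d$ and contain a ball of radius $4n^2$.

Given $Y_s$, these cells evolve independently for the time $1-s\ge1/2$. By consistency and scaling, in each of them the cell of $Y_1$ that contains the centre of the ball has at least $n$ neighbours with probability at least $p_n$. Since $(sR)^dp_n\ge R^{\varepsilon d-o(1)}\to\infty$, we conclude that $\PP(N_R\ge n)\to1$.\hfill$\Box$

\end{document}
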